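\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\disp}[2]{#1\mbox{\rm-Disp}(#2)}
\newcommand{\crit}{\operatorname{crit}}

\title{A short proof of the dispersion dichotomy on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many points at pairwise distance at least $\delta$ fit on a graph whose edges are unit
intervals? Grigoriev, Hartmann, Lendl and Woeginger proved that for rational $\delta$ this
number is computable in polynomial time when the numerator of $\delta$ is at most $2$, and
that computing it is NP-hard otherwise.

We give a short proof of both halves. One reduction, analyzed by a direct count, covers all
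hard cases. The easy cases follow from a formula for $\delta=2$ in terms of two matching
numbers, whose proof needs only the deficiency version of Hall's theorem.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Facilities that harm their surroundings, such as landfills or fuel depots, should not be built
close to one another. Location theory calls them \emph{obnoxious}; Erkut \& Neuman \cite{EN}
survey the classical models. We consider the model in which facilities may stand anywhere along
the roads of a network and must respect a prescribed safety distance.

Take a finite connected simple graph $G=(V,E)$ and regard each edge as an interval of length
one. The vertices and the interior points of the edges form a metric space $P(G)$ under the
shortest path distance. For $\delta>0$, a subset of $P(G)$ is \emph{$\delta$-dispersed} if its
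points have pairwise distance at least $\delta$. The largest size of such a set is the
\emph{$\delta$-dispersion number} $\disp{\delta}{G}$. The value $\delta$ is fixed, and the
graph is the input.

\subsection*{Known and related results.}
Tamir \cite{Tamir} studied dispersion on networks with arbitrary edge lengths. For unit lengths,
Grigoriev, Hartmann, Lendl \& Woeginger \cite{GHLW} determined the complexity for every rational
$\delta$. Their proof first discretizes the optimal solutions. For the hard cases, they reduce
from independent set with a gadget of two paths and a cycle, and they normalize a dispersed set
by local exchanges. Odd and even numerators need different parameters, and the arXiv version only
outlines the even case. For $\delta=2$, they rebuild an optimal solution along the Edmonds-Gallai
decomposition, with separate lemmas for the factor-critical and the perfectly matchable
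components. The remaining choices are settled by submodular minimization or by a minimum cut.

Hartmann \& Lendl \cite{HL} found a second route to hardness, which they used for irrational
$\delta$. They prove hardness for $2<\delta\le3$, and carry it to other distances by subdividing
edges and by a translation theorem that relates $\delta$ to $\delta/(\delta+1)$. This reaches
every $\delta$ for which some multiple of $1/\delta$ has its fractional part in $[1/3,1/2)$, and
hence also every numerator $a\ge3$ except $a=4$. Hartmann \& Marx \cite{HM} obtained tight bounds
in terms of treewidth, and Jan{\ss}en \cite{Janssen} proved hardness of approximation. These three
papers quote the polynomial cases from \cite{GHLW}, and we are not aware of another proof
for $\delta=2$.

\subsection*{Our results.}
We give a new proof of the entire classification in \cite{GHLW}, which consists of the following
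statements for positive integers $a$ and $b$.
\begin{itemize}
\item The number $\disp{(1/b)}{G}$ equals $b|E|+1$ for trees and $b|E|$ for all other connected
graphs (Corollary~\ref{co:unit}).
\item The number $\disp{(2/b)}{G}$ is computable in polynomial time (Corollary~\ref{co:poly}).
\item For coprime $a$ and $b$ with $a\ge3$, computing $\disp{(a/b)}{G}$ is NP-hard
(Theorem~\ref{th:hard}).
\end{itemize}
Our reduction adds one universal vertex to a graph and subdivides the edges. Its analysis counts
the points of an arbitrary dispersed set where they lie, so it needs no discretization, exchange
argument, parity distinction or translation theorem. The two positive statements come from the
identity
\[
\disp{2}{G}~=~|V|+\nu(G)-\nu(B(G)),
\]
where $\nu$ is the matching number and $B(G)$ is the bipartite double cover of $G$. Each of its
two inequalities has a short direct proof, and no structure theory of matchings is involved.

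Several ideas are borrowed. From \cite{GHLW} we keep the scaling by subdivision, the choice of path
lengths by congruences, and the view of a $2$-dispersed set as an independent set plus a matching
that can be extended at the independent vertices. The quantity $|T|-|\Gamma(T)|$ of
Section~\ref{sec:two} also appears there, for sets $T$ of singleton components of the
Edmonds-Gallai decomposition. Our point is that the decomposition becomes unnecessary once $T$
ranges over all vertex sets. The resulting maximum is the critical difference of Zhang
\cite{Zhang}. It is known to be attained by an independent set and to be computable from the double
cover (see \cite{Zhang} and Larson \cite{Larson}); we include both arguments. Finally, attaching a
central vertex to a subdivided graph is a familiar device for discrete distance problems; see for
instance Pilipczuk \& Siebertz \cite{PS}.

Section~\ref{sec:prel} lists the textbook results that we use. Section~\ref{sec:hard} contains the
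reduction, Section~\ref{sec:two} proves the identity, and Section~\ref{sec:poly} deduces the other
easy cases.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Notation and preliminaries}
\label{sec:prel}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
We write $\alpha(G)$ and $\nu(G)$ for the largest sizes of an independent set and of a matching
in $G$. For $T\subseteq V$, the set $\Gamma(T)$ consists of all vertices with a neighbor in $T$;
it may intersect $T$. The \emph{bipartite double cover} $B(G)$ has two vertices $v_1,v_2$ for each
$v\in V$, and two edges $\{u_1,v_2\},\{u_2,v_1\}$ for each $\{u,v\}\in E$.

Replacing each edge of $G$ by a path of $b$ edges gives the \emph{$b$-subdivision} $G_b$. The space
$P(G_b)$ is the space $P(G)$ with all distances multiplied by $b$, and therefore
\begin{equation}
\label{eq:scale}
\disp{\delta}{G}~=~\disp{(b\delta)}{G_b}.
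\end{equation}

The proof of the classification relies on three outside results. Deciding whether $\alpha(H)\ge k$
for a given graph $H$ and integer $k$ is NP-hard; see Garey \& Johnson \cite{GJ}. A maximum matching
can be found in polynomial time; see Edmonds \cite{Edmonds}. The third result is the deficiency
version of Hall's theorem; see Ore \cite{Ore} or Lov\'asz \& Plummer \cite[Chapter~1]{LP}.

\begin{theorem}[K\H{o}nig, Hall, Ore]
\label{th:hall}
A bipartite graph with sides $A$ and $A'$ has matching number
\[
|A|-\max_{T\subseteq A}\bigl(|T|-|\Gamma(T)|\bigr),
\]
and a maximizing set $T$ can be found in polynomial time.
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The NP-hardness result}
\label{sec:hard}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Fix $\delta=a/b$ with $\gcd(a,b)=1$ and $a\ge3$. In this section \emph{we take $\delta$ as the unit
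of length}. Thus an edge has length $b/a$, and a set is dispersed if its points have pairwise
distance at least $1$.

As $b$ is invertible modulo $a$, there are integers $x_1,x_2\ge2a$ with $bx_1\equiv1$ and
$bx_2\equiv-1\pmod a$. A \emph{link} is a path of $x_1$ edges, and a \emph{spoke} is a path of
$x_2$ edges. Put $\rho=1/2-1/a$, so that $0<\rho<1/2$. For suitable positive integers $m$ and $r$,
a link then has length $L=m+1/a$ and a spoke has length $r+1/2+\rho$. We have
\begin{equation}
\label{eq:L}
L+\rho~\ge~m+\tfrac12, \qquad\quad L-2\rho~\le~m, \qquad\quad L+2\rho~<~m+1.
\end{equation}
Indeed, the three left hand sides equal $m+1/2$, $m-1+3/a$ and $m+1-1/a$. The middle inequality
is precisely the assumption $a\ge3$.

Given an arbitrary graph $H=(V_H,E_H)$, we build a connected graph $G$ in two steps; see
Figure~\ref{fig:G}.
\begin{itemize}
\item Replace every edge of $H$ by a link.
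\item Add a new vertex $z$, and join it to every vertex of $V_H$ by a spoke.
\end{itemize}
We call the vertices in $V_H\cup\{z\}$ \emph{junctions}, and we set $K=r|V_H|+m|E_H|$. Note that
all links and spokes are longer than $1$.

\begin{figure}[tb]
\centering
\begin{tikzpicture}
\coordinate (z) at (0,2.4);
\coordinate (u) at (-3,0);
\coordinate (v) at (3,0);
\draw[dashed,fill=gray!20] (z) circle (0.7);
\draw[fill=gray!20] (u) circle (0.4);
\draw[fill=gray!20] (v) circle (0.4);
\draw[thick] (u) -- node[below]{link of length $L$} (v);
\draw[thick] (z) -- node[above left]{spoke} (u);
\draw[thick] (z) -- node[above right]{spoke of length $r+\frac12+\rho$} (v);
\foreach \p in {z,u,v} \fill (\p) circle (2pt);
\node at (0,2.7) {$z$};
\node at (-3.7,0) {$u$};
\node at (3.7,0) {$v$};
\end{tikzpicture}
\caption{The part of $G$ that belongs to an edge $\{u,v\}$ of $H$. The shaded balls, of radius
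$1/2$ around $z$ and of radius $\rho$ around $u$ and $v$, are used in Lemma~\ref{le:hard.upper}.}
\label{fig:G}
\end{figure}

\begin{lemma}
\label{le:hard.lower}
The graph $G$ has a dispersed set of size $K+\alpha(H)$.
\end{lemma}
\begin{proof}
Take a maximum independent set $I$ of $H$, and choose the following $K+|I|$ points.
\begin{itemize}
\item On the spoke to $v$, take the $r$ points at positions $\frac12,\frac32,\ldots,r-\frac12$,
measured from $z$. If $v\in I$, also take the point at position $r+\frac12$.
\item Every link has an end outside $I$. Take the $m$ points at positions
$\frac12,\frac32,\ldots,m-\frac12$, measured from such an end. By \eqref{eq:L}, the last of them
is at least $1-\rho>\frac12$ away from the other end.
\end{itemize}
Consider a shortest path between two chosen points. If it contains no junction, its length is a
positive integer. If it contains two or more junctions, it includes a whole link or spoke and is
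longer than $1$. Otherwise it consists of two pieces that leave one junction $w$ along different
links or spokes. For $w\notin I$, both pieces have length at least $1/2$. For $w\in I$, a piece on
a link has length at least $1-\rho$, and a piece on the only spoke at $w$ has length at least
$\rho$. In all cases the path has length at least $1$.
\end{proof}

\begin{lemma}
\label{le:hard.upper}
Every dispersed set $S$ in $G$ has size at most $K+\alpha(H)+1$.
\end{lemma}
\begin{proof}
We use repeatedly that a walk through $k+1$ points of $S$ has length at least $k$.

Take the open ball of radius $1/2$ around $z$, and the closed ball of radius $\rho$ around each
$v\in V_H$. These balls are pairwise disjoint, and each holds at most one point of $S$. Let $U$ be
the set of those $v\in V_H$ whose ball holds a point $p_v\in S$. We count the points of $S$ outside
the balls.
\begin{itemize}
\item The rest of a spoke is a half-open segment of length $r$. It holds at most $r$ points.
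\item The rest of a link is an open segment of length $L-2\rho\le m$. It holds at most $m$ points.
\item If both ends $u,v$ of a link lie in $U$, walk from $p_u$ to $u$, along the link to $v$, and
on to $p_v$. This walk has length at most $L+2\rho<m+1$, and so it visits at most $m+1$ points of
$S$. Two of them are $p_u$ and $p_v$, so the rest of this link holds at most $m-1$ points.
\end{itemize}
If $e(U)$ denotes the number of edges of $H$ inside $U$, summing up gives $|S|\le 1+|U|+K-e(U)$.
Deleting from $U$ one end of each of these edges leaves an independent set. Hence
$|U|-e(U)\le\alpha(H)$.
\end{proof}

\begin{theorem}
\label{th:hard}
For coprime positive integers $a$ and $b$ with $a\ge3$, computing the $(a/b)$-dispersion number of
a connected graph is NP-hard.
\end{theorem}
\begin{proof}
Given a graph $H_0$ and an integer $k$, let $H$ consist of two disjoint copies of $H_0$, and build
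$G$ in polynomial time as above. By the two lemmas, the dispersion number of $G$ is
$K+2\alpha(H_0)$ or $K+2\alpha(H_0)+1$. It is therefore at least $K+2k$ if and only if
$\alpha(H_0)\ge k$.
\end{proof}

\begin{remark}
The same reduction yields the hardness for irrational $\delta$ due to Hartmann \& Lendl \cite{HL}.
Like them, we use that the positive multiples of the edge length $1/\delta$ are dense modulo~$1$.
Choose a spoke length $r+1-\varepsilon$ with $0<\varepsilon<1/4$, and then a link length $L$ with
$m+\varepsilon<L<m+2\varepsilon$, for positive integers $r$ and $m$. With $\rho=1/2-\varepsilon$
the inequalities \eqref{eq:L} hold, and the proofs above apply word for word.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The matching formula for $\delta=2$}
\label{sec:two}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
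From now on edges have length one again. The \emph{critical difference} of $G=(V,E)$ is
\[
\crit(G)~=~\max_{T\subseteq V}\bigl(|T|-|\Gamma(T)|\bigr).
\]
The next two lemmas show that the $2$-dispersion number exceeds the matching number by exactly
this amount.

\begin{lemma}
\label{le:two.lower}
Every graph $G$ has a $2$-dispersed set of size at least $\nu(G)+\crit(G)$.
\end{lemma}
\begin{proof}
Let $T$ attain the critical difference, and put $I=T\setminus\Gamma(T)$. No vertex of $I$ has a
neighbor in $T$. Hence $I$ is independent and $\Gamma(I)\subseteq\Gamma(T)\setminus T$, which gives
\[
|I|-|\Gamma(I)|~\ge~|T\setminus\Gamma(T)|-|\Gamma(T)\setminus T|~=~|T|-|\Gamma(T)|~=~\crit(G).
\]
Take a maximum matching and discard its at most $|\Gamma(I)|$ edges that meet $\Gamma(I)$. The
remaining matching $M$ also avoids $I$, since an edge with one end in $I$ has its other end in
$\Gamma(I)$. The vertices in $I$ and the midpoints of the edges in $M$ form a $2$-dispersed set:
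two of the vertices are at distance at least $2$, two of the midpoints at distance at least
$\frac12+1+\frac12$, and a vertex and a midpoint at distance at least $2+\frac12$. Its size is
$|I|+|M|\ge|I|+\nu(G)-|\Gamma(I)|\ge\nu(G)+\crit(G)$.
\end{proof}

\begin{lemma}
\label{le:two.upper}
Every $2$-dispersed set $S$ in a graph $G$ has size at most $\nu(G)+\crit(G)$.
\end{lemma}
\begin{proof}
Each point of $S$ either is the midpoint of an edge, or is at distance less than $1/2$ from a
unique vertex. Let $M$ be the set of these edges, and let $I$ be the set of these vertices. No
vertex is within distance $1/2$ of two points of $S$. Hence $|S|=|M|+|I|$, and $M$ is a matching
that avoids $I$. Moreover, a vertex of $\Gamma(I)$ lies neither in $I$ nor on an edge of $M$, as
otherwise two points of $S$ would be at distance less than $\frac12+1+\frac12$.

Apply Theorem~\ref{th:hall} to the bipartite graph formed by the edges between $I$ and $\Gamma(I)$.
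Subsets of $I$ have the same neighbors there as in $G$, so we get a matching $M'$ with
$|M'|\ge|I|-\crit(G)$. Since $M$ avoids $I\cup\Gamma(I)$, the union of $M$ and $M'$ is a matching,
and $\nu(G)\ge|M|+|M'|\ge|S|-\crit(G)$.
\end{proof}

\begin{theorem}
\label{th:two}
Every connected graph $G=(V,E)$ satisfies
\begin{equation}
\label{eq:formula}
\disp{2}{G}~=~\nu(G)+\crit(G)~=~|V|+\nu(G)-\nu(B(G)).
\end{equation}
This number, and a $2$-dispersed set of this size, can be computed in polynomial time.
\end{theorem}
\begin{proof}
The two lemmas give the first equality. Theorem~\ref{th:hall} applied to $B(G)$ says that
$\nu(B(G))=|V|-\crit(G)$, and it supplies a set $T$ that attains $\crit(G)$. From $T$ and a maximum
matching of $G$, the proof of Lemma~\ref{le:two.lower} constructs an optimal set.
\end{proof}

The matching algorithm for general graphs serves only to evaluate \eqref{eq:formula}. Something of
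its strength is unavoidable: by the same formula, any algorithm for $\disp{2}{G}$ computes $\nu(G)$
with the help of one bipartite matching.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The remaining polynomial cases}
\label{sec:poly}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
Equation \eqref{eq:scale} gives $\disp{(2/b)}{G}=\disp{2}{G_b}$ and
$\disp{(1/b)}{G}=\disp{2}{G_{2b}}$. Hence Theorem~\ref{th:two} completes the dichotomy.

\begin{corollary}
\label{co:poly}
For every positive integer $b$, the numbers $\disp{(1/b)}{G}$ and $\disp{(2/b)}{G}$ are computable
in polynomial time. \qed
\end{corollary}

The two explicit formulas of \cite{GHLW} for these cases can also be read off
\eqref{eq:formula}.

\begin{corollary}
\label{co:unit}
For a connected graph $G=(V,E)$, the number $\disp{(1/b)}{G}$ equals $b|E|+1$ if $G$ is a tree,
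and $b|E|$ otherwise.
\end{corollary}
\begin{proof}
Write $G_b=(V',E')$, so that $|E'|=b|E|$. Then $G_{2b}$ is the bipartite incidence graph between
$V'$ and $E'$. Its double cover consists of two copies of $G_{2b}$, and \eqref{eq:formula} becomes
$\disp{2}{G_{2b}}=|V'|+|E'|-\nu(G_{2b})$.

Root a spanning tree of $G_b$, and match every vertex except the root with the edge to its parent.
If $G$ is a tree, this matching covers the side $E'$, and the dispersion number is $|V'|=|E'|+1$.
Otherwise choose the root on an edge outside the spanning tree, and match it with that edge. Now
the side $V'$ is covered, and the dispersion number is $|E'|$.
\end{proof}

\begin{corollary}
For a connected graph $G=(V,E)$, an integer $k\ge0$ and $\delta=2/(2k+1)$, we have
$\disp{\delta}{G}=\disp{2}{G}+k|E|$.
\end{corollary}
\begin{proof}
Replacing an edge $e$ by a path of three edges raises the matching number of any graph by exactly
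one. Indeed, an old matching can trade $e$ for the two outer edges of the path, or gain the middle
edge if it does not use $e$. Conversely, a new matching either uses both outer edges and can trade
them for $e$, or it uses at most one edge of the path and can drop it.

One such replacement in $G$ adds two vertices and causes two such replacements in $B(G)$. It
therefore raises the right hand side of \eqref{eq:formula} by $2+1-2=1$. The graph $G_{2k+1}$ arises
from $G$ by $k|E|$ replacements, and \eqref{eq:scale} finishes the proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
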